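\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tD}{\tilde{\Delta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Genus of complete intersections in spherical varieties]{A short proof of the genus formula for complete intersections in spherical varieties}
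\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be a spherical homogeneous space of a complex reductive group. Kaveh and Khovanskii expressed the arithmetic genus of a generic complete intersection in $G/H$ through lattice points in moment polytopes and Newton--Okounkov polytopes. Their proof rests on Brion's vanishing theorem for spherical varieties and on the theory of virtual polytopes. We prove the formula in full generality without either. Serre's vanishing theorem handles ample line bundles, and we pass to globally generated ones by applying Ehrhart reciprocity to a polytope with no interior lattice points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of \cite{KK}, which computes the arithmetic genus of a generic complete intersection in a spherical homogeneous space. As in that paper, the problem comes down to finding the Euler characteristic of the inverse of a globally generated line bundle. We find this number by counting lattice points, without determining the individual cohomology groups.

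We start with the case of a torus. For a smooth complex variety $Z$, possibly reducible or empty, let $h^{p,0}(Z)$ be the dimension of the space of holomorphic $p$-forms on a smooth projective compactification of $Z$. The {\it arithmetic genus} is $\chi(Z)=\sum_p(-1)^ph^{p,0}(Z)$. Suppose $Z\subset(\C^*)^n$ is cut out by generic Laurent polynomials with Newton polytopes $\Delta_1,\ldots,\Delta_k$. Khovanskii \cite{Kh} showed that
$$\chi(Z)=\sum_{J\subset\{1,\ldots,k\}}(-1)^{|J|+\dim\Delta_J}\,\#(\Delta_J^\circ\cap\Z^n),\qquad \Delta_J=\sum_{i\in J}\Delta_i.$$
Here and below $P^\circ$ is the interior of a convex set $P$ in its affine span.

Now let $G$ be a connected complex reductive group, $B$ a Borel subgroup and $\Lambda$ the weight lattice. We write $V_\lambda$ for the irreducible module with highest weight $\lambda$, and $f$ for the {\it Weyl polynomial} on $\Lambda_\R$, so that $f(\lambda)=\dim V_\lambda$ for dominant weights $\lambda$. Let $G/H$ be a homogeneous space of dimension $n$ which is {\it spherical}, that is, has an open $B$-orbit. The weights of the $B$-eigenfunctions in $\C(G/H)$ form a lattice $\Lambda'\subset\Lambda$.

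An {\it invariant linear system} is a nonzero finite dimensional $G$-stable subspace $E\subset H^0(G/H,\cE)$, where $\cE$ is a $G$-linearized line bundle. A product of linear systems is the span of the products of their elements. The {\it completion} $\overline{E^m}$ consists of the rational sections of $\cE^{m}$ which are integral over the algebra $\bigoplus_{j\geq0}E^j$. The {\it moment polytope} of $E$ (see \cite{Brion87}) is
$$\Delta(E)=\text{the closure of }\{\lambda/m \mid m\geq1,\ V_\lambda\subset\overline{E^m}\}.$$

Let $N$ be the number of positive roots. By \cite{Littelmann, BZ} there is a rational polyhedral cone in $\Lambda_\R\times\R^N$ whose fibers over $\Lambda_\R$ (the {\it string polytopes}) are bounded, and whose fiber over a dominant weight $\lambda$ has $f(\lambda)$ integral points. Fix such a cone. Its part over $\Delta(E)$ is the {\it Newton--Okounkov polytope} $\tD(E)$ (see \cite{Okounkov, AB-toric}).

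Take the weight $\alpha$ of a $B$-eigensection in $E$. The coset $\alpha+\Lambda'$ does not depend on this choice, and for a product of systems one may take the sum of the weights chosen for the factors. Put
\begin{align*}
S'(E)&=(-1)^{\dim\Delta(E)}\sum_{\lambda\in\Delta(E)^\circ\cap(\alpha+\Lambda')}f(-\lambda),\\
N'(E)&=(-1)^{\dim\tD(E)}\ \#\bigl(\tD(E)^\circ\cap((\alpha+\Lambda')\times\Z^N)\bigr).
\end{align*}
These are the numbers $S'(\Delta(E),\alpha)$ and $N'(\tD(E),\alpha)$ of \cite{KK}.

\begin{THM}[Kaveh--Khovanskii]\label{th-main}
Let $E_1,\ldots,E_k$ be invariant linear systems on $G/H$, and put $E_J=\prod_{i\in J}E_i$. Let $X_k\subset G/H$ be the common zero set of a generic tuple in $E_1\times\cdots\times E_k$. Then
$$\chi(X_k)=1+\sum_{J\neq\emptyset}(-1)^{|J|}S'(E_J)=1+\sum_{J\neq\emptyset}(-1)^{|J|}N'(E_J),$$
where $J$ runs over the nonempty subsets of $\{1,\ldots,k\}$.
\end{THM}

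The polytopes may have any dimension, and we do not need the assumption, made in \cite{KK}, that $X_k$ is nonempty.

The proof in \cite{KK} depends on a theorem of Brion \cite{Brion90}: if $\cL$ is a globally generated line bundle on a projective spherical variety $X$, then $\cL$ has no higher cohomology and $\cL^{-1}$ has cohomology in at most one degree. The proofs of this vanishing that we know go through rational singularities of spherical varieties (see \cite{Perrin}), Frobenius splitting \cite{BI}, or log Fano structures and Kawamata--Viehweg vanishing \cite[Section 5]{AB-stable}. The argument of \cite{KK} also uses measures on virtual polytopes \cite{KP} to pass to negative powers of $\cL$, and the Carrell--Lieberman theorem to find the numbers $h^{p,0}(X)$.

We replace all of this by the following observation (Theorem \ref{th-euler}). Choose a very ample linearized bundle $\cA$ and consider the difference $h^0-\chi$ for the bundles $\cL^m\otimes\cA^t$, $m,t\geq0$. Since $h^0$ is a weighted count of lattice points, the difference is a quasi-polynomial along each ray. By Serre's theorem it therefore vanishes whenever $t>0$. So its sum over the segment $m+t=s$ equals its value at $\cL^s$. By reciprocity, this sum at $s=-1$ involves only lattice points with $0<t<1$, and there are none. Sphericity is used only through its definition.

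The other steps are known, and we include their proofs. The reduction to line bundles is that of \cite{Kh}, the compactification is that of \cite{KK}, and the description of sections by inequalities is due to Brion \cite{Brion89}. Identifying an Ehrhart quasi-polynomial with a Hilbert polynomial is also familiar; see \cite{Steinert19, Steinert20} for flag varieties and toric degenerations. Our polytope over the segment is a variant of the Cayley trick \cite{DK}. We have not seen it used as a substitute for a vanishing theorem.

Besides highest weight theory and basic algebraic geometry, the proof of Theorem \ref{th-main} uses the following general facts. Here $X$ is a smooth irreducible projective variety.
\begin{itemize}
\item[(A)] (Serre; see \cite{Hartshorne}.) If $\cM$ is ample then $H^i(X,\cM^s)=0$ for $i>0$ and $s\gg0$. If $\mathcal F$ is a coherent sheaf on a projective space then $\bigoplus_{m\geq0}H^0(\mathcal F(m))$ is a finite module over the homogeneous coordinate ring.
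\item[(B)] (Snapper; see \cite[Chapter I]{Kleiman}.) For line bundles $\cL,\cA$ the Euler characteristic $\chi(X,\cL^m\otimes\cA^t)$ is a polynomial in $(m,t)\in\Z^2$.
\item[(C)] (\cite[Chapter 3]{Kollar}.) A projective $G$-variety has an equivariant projective resolution of singularities which is an isomorphism over the smooth locus.
\item[(D)] (\cite[Corollary 1.6]{GIT}.) If $G$ acts on $X$ then every line bundle on $X$ has a positive power which admits a $G$-linearization.
\end{itemize}

Sections \ref{sec-general} and \ref{sec-polytopes} contain the preliminaries, and Section \ref{sec-spherical} the proof of Theorem \ref{th-main}. Section \ref{sec-examples}, on which the proof does not depend, gives two examples and recovers the results of \cite{KK} on the individual numbers $h^{p,0}(X_k)$.

\section{Linear systems and complete intersections in general varieties}\label{sec-general}

In this section $X$ is any smooth irreducible projective variety of dimension $n$. We record two standard properties of base point free linear systems.

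\begin{Lem}\label{lem-koszul}
Let $E_i\subset H^0(X,\cL_i)$, $i=1,\ldots,k$, be base point free, and let $U\subset X$ be open and dense. Then the common zero set $X_k\subset U$ of a generic tuple $\mathbf g\in\prod_iE_i$ is smooth, and
$$\chi(X_k)=\sum_{J\subset\{1,\ldots,k\}}(-1)^{|J|}\chi(X,\cL_J^{-1}),\qquad\cL_J=\bigotimes_{i\in J}\cL_i.$$
\end{Lem}
\begin{proof}
The pairs $(x,\mathbf g)$ with $\mathbf g(x)=0$ form a vector subbundle of corank $k$ in $X\times E_1\times\cdots\times E_k$. By generic smoothness and a dimension count, the zero scheme $Z\subset X$ of a generic $\mathbf g$ is empty or smooth of pure dimension $n-k$, and has no component in $X\setminus U$. So $Z$ compactifies $X_k$, and $\chi(X_k)=\chi(Z,\cO_Z)$ by Hodge symmetry. The Koszul complex of $\mathbf g$ is a resolution of $\cO_Z$ whose $j$-th term is $\bigoplus_{|J|=j}\cL_J^{-1}$. Now take Euler characteristics.
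\end{proof}

\begin{Lem}\label{lem-completion}
If $E\subset H^0(X,\cL)$ is base point free then $\overline{E^m}=H^0(X,\cL^m)$ for $m\geq1$.
\end{Lem}
\begin{proof}
In a local trivialization, an element of $\overline{E^m}$ satisfies a monic equation with regular coefficients. It is regular because $X$ is normal. Conversely, let $\Phi:X\to\PP(E^*)$ be the Kodaira map. By (A) applied to $\Phi_*\cO_X$, the algebra $\bigoplus_{m\geq0}H^0(X,\cL^m)$ is a finite $\Sym(E)$-module. Hence it is integral over $\bigoplus_jE^j$.
\end{proof}

\section{Rational polytopes}\label{sec-polytopes}

In this section we recall Ehrhart--Macdonald reciprocity \cite{Macdonald, Stanley} with a polynomial weight. For completeness we prove it, by the perturbation method of \cite{BS, KV}.

A function on $\Z$ is a {\it quasi-polynomial} if it is a polynomial on each residue class modulo some positive integer. We will repeatedly use that {\it two quasi-polynomials which agree at all large integers agree everywhere}.

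\begin{Th}[Reciprocity]\label{th-ehrhart}
Let $\Gamma$ be a lattice, $P\subset\Gamma_\R$ a nonempty rational polytope of dimension $d$, and $g$ a polynomial on $\Gamma_\R$. There is a quasi-polynomial $e_{P,g}$ such that for all integers $s\geq1$
$$e_{P,g}(s)=\sum_{y\in sP\cap\Gamma}g(y),\qquad e_{P,g}(-s)=(-1)^d\sum_{y\in sP^\circ\cap\Gamma}g(-y).$$
\end{Th}
\begin{proof}
Let $K$ be the cone over $P\times\{1\}$, and let $M$ be the intersection of its linear span with $\Gamma\times\Z$. Call the last coordinate the height, and regard $g$ as independent of it. For $s\in\Z$ define $e_{P,g}(s)$ as the sum of $g\cdot(\mathbf 1_K+(-1)^d\mathbf 1_{-K^\circ})$ over the points of $M$ of height $s$. This function has the stated values. We must show that it is a quasi-polynomial.

Triangulate $K$ into simplicial cones $K_j$ of dimension $d+1$, generated by vectors of $M$ of a common height $p$. Take $\xi\in K^\circ$ outside the hyperplanes spanned by their facets. For $y\in M$ write $y^+=y+\varepsilon\xi$, with $\varepsilon>0$ sufficiently small. Then $y\in K$ if and only if $y^+\in K$, and $y\in-K^\circ$ if and only if $y^+\in-K$. As $y^+$ lies on none of the hyperplanes,
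$$\mathbf 1_K(y)+(-1)^d\mathbf 1_{-K^\circ}(y)=\sum_j\bigl(\mathbf 1_{K_j}(y^+)+(-1)^d\mathbf 1_{-K_j}(y^+)\bigr).$$

Fix a cone $K_j$, with generators $v_0,\ldots,v_d$, and one of the finitely many cosets of $\sum_i\Z v_i$ in $M$. Choose its representative $u$ so that all coordinates of $u^+$ in the basis $(v_i)$ lie in $(0,1)$. For $y=u+\sum_in_iv_i$ we have $y^+\in K_j$ exactly when all $n_i\geq0$, and $y^+\in-K_j$ exactly when all $n_i<0$. The height of $y-u$ is $p\sum_in_i$. So it suffices to show, for each polynomial $F(n_0,\ldots,n_d)$, that
\begin{equation}\label{equ-simplex}
\sum_{n_i\geq0,\ \sum n_i=r}F+(-1)^d\sum_{n_i<0,\ \sum n_i=r}F
\end{equation}
is a polynomial in $r\in\Z$.

By linearity take $F=\prod_i\binom{n_i}{a_i}$, and put $a=d+\sum_ia_i$. The function $R_b=z^b/(1-z)^{b+1}$ expands as $\sum_{l\geq0}\binom lbz^l$ at $0$ and as $-\sum_{l<0}\binom lbz^l$ at $\infty$. Expand the identity $\prod_iR_{a_i}=z^{-d}R_a$ at both points and subtract. The coefficients of $z^r$ show that \eqref{equ-simplex} equals $\binom{r+d}{a}$.
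\end{proof}

\begin{Rem}
For rational polytopes $e_{P,g}$ need not be a polynomial, as $P=[0,1/2]$ and $g=1$ show. The polynomiality asserted at the end of Section 4 of the arXiv version of \cite{KK} should accordingly be read as quasi-polynomiality. This does not affect the genus formula.
\end{Rem}

\section{Complete intersections in spherical varieties}\label{sec-spherical}

In the first two subsections we use the following notation.
\begin{itemize}
\item[-] $X$ is a smooth projective $G$-variety with dense orbit $G/H$.
\item[-] $\cL$ is a globally generated $G$-linearized line bundle on $X$.
\item[-] $\cA$ is a very ample $G$-linearized line bundle on $X$. It exists by (D).
\item[-] For $v=(m,t)\in\Z^2$ we put $\cM_v=\cL^m\otimes\cA^t$, $h(v)=\dim H^0(X,\cM_v)$ and $q(v)=\chi(X,\cM_v)$. By (B), $q$ is a polynomial.
\item[-] $\Gamma\subset\Z^2\times\Lambda$ is the group of pairs $(v,\lambda)$ such that $\cM_v$ has a nonzero rational $B$-eigensection of weight $\lambda$.
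\item[-] $\pi:\Gamma_\R\to\R^2$ is the projection. We regard the Weyl polynomial $f$ as a function on $\Gamma_\R$ through the coordinate $\lambda$.
\end{itemize}

\subsection{Spaces of sections}
The open $B$-orbit gives a polyhedral description of all the spaces $H^0(X,\cM_v)$ at once.

\begin{Lem}[cf.\ \cite{Brion89}]\label{lem-cone}
There is a rational polyhedral cone $C\subset\Gamma_\R$ with $C\cap\ker\pi=\{0\}$ such that for every $v\in\Z^2$
$$H^0(X,\cM_v)\cong\bigoplus_{\lambda:\ (v,\lambda)\in C\cap\Gamma}V_\lambda.$$
\end{Lem}
\begin{proof}
The ratio of two eigensections with the same $(v,\lambda)$ is a $B$-invariant rational function, hence a constant. The divisor of an eigensection is $B$-stable, so it is supported on the finitely many prime divisors $D$ in the complement of the open $B$-orbit. Thus each such $D$ gives a homomorphism $\ord_D:\Gamma\to\Z$. Define $C$ by the inequalities $\ord_D\geq0$.

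An eigensection is regular exactly when its pair $(v,\lambda)$ lies in $C$. The regular eigensections are the highest weight vectors of $H^0(X,\cM_v)$, which gives the decomposition. A lattice point of $C\cap\ker\pi$ comes from a regular function on $X$, that is, from a constant, and so is zero. Being rational, the cone $C\cap\ker\pi$ is zero.
\end{proof}

Let $\Sigma\subset\R^2$ be a lattice point or a lattice segment in the quadrant $m,t\geq0$, and put $C_\Sigma=C\cap\pi^{-1}(\Sigma)$. This is a rational polytope, bounded because $C\cap\ker\pi=\{0\}$. Since $\cL$ and $\cA$ have nonzero sections, the cone $\pi(C)$ contains the quadrant, and so $\pi(C_\Sigma)=\Sigma$. Taking dimensions in Lemma \ref{lem-cone} we get
\begin{equation}\label{equ-count}
e_{C_\Sigma,f}(s)=\sum_{v\in s\Sigma\cap\Z^2}h(v),\qquad s\geq1.
\end{equation}

\subsection{Euler characteristic of line bundles}
The next theorem is the main step. Put $P=C_{(1,0)}$.

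\begin{Th}\label{th-euler}
$\chi(X,\cL^{-1})=e_{P,f}(-1)$.
\end{Th}
\begin{proof}
Let $v=(m,t)\in\Z^2$ with $m\geq0$ and $t\geq1$, so that $\cM_v$ is ample. By \eqref{equ-count} and (A), $e_{C_v,f}(s)=h(sv)=q(sv)$ for large $s$. The two outer terms are quasi-polynomials in $s$, so they also agree at $s=1$. Thus $h(v)=q(v)$.

Now let $I$ be the segment joining $(1,0)$ and $(0,1)$. For $s\geq1$ we have just seen that $h-q$ vanishes at every lattice point of $sI$, except possibly at $(s,0)$. Summing $h-q$ over $sI\cap\Z^2$ and using \eqref{equ-count}, we obtain
\begin{equation}\label{equ-key}
e_{C_I,f}(s)-e_{I,q}(s)=e_{P,f}(s)-q(s,0).
\end{equation}
All four terms are quasi-polynomials, so \eqref{equ-key} also holds at $s=-1$.

The open segment $I^\circ$ has no lattice point. Neither has $C_I^\circ$, because $\pi(C_I)=I$ implies $\pi(C_I^\circ)=I^\circ$. By Theorem \ref{th-ehrhart}, both terms on the left of \eqref{equ-key} vanish at $s=-1$. Hence $e_{P,f}(-1)=q(-1,0)$.
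\end{proof}

\begin{Cor}\label{cor-euler}
Let $E\subset H^0(X,\cL)$ be a $G$-stable base point free subspace, viewed as an invariant linear system on $G/H$. Then $\Delta(E)$ and $\tD(E)$ are rational polytopes, and
$$\chi(X,\cL^{-1})=S'(E)=N'(E).$$
\end{Cor}
\begin{proof}
By Lemmas \ref{lem-completion} and \ref{lem-cone}, the points $((1,0),\lambda/m)$ with $V_\lambda\subset\overline{E^m}$ are exactly the rational points of $P$. So $P=\{(1,0)\}\times\Delta(E)$. Any two rational eigensections of $\cL$ differ by an eigenfunction, so the points of $\Gamma$ over $(1,0)$ are those with $\lambda\in\alpha+\Lambda'$. Theorem \ref{th-ehrhart} now gives $e_{P,f}(-1)=S'(E)$.

Likewise $\tilde P=\{(1,0)\}\times\tD(E)$ is a rational polytope for the lattice $\Gamma\times\Z^N$, and $e_{\tilde P,1}(-1)=N'(E)$. For $s\geq1$ there are $f(\lambda)$ lattice points of $s\tilde P$ over each lattice point $((s,0),\lambda)$ of $sP$. Hence $e_{\tilde P,1}=e_{P,f}$, and Theorem \ref{th-euler} gives both equalities.
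\end{proof}

\subsection{Genus of a complete intersection}\label{subsec-genus}
It remains to choose a compactification.

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $E_i\subset H^0(G/H,\cE_i)$. The base locus of $E_i$ is a proper $G$-stable subset of $G/H$, hence empty. So we have equivariant Kodaira maps $\Phi_i:G/H\to\PP(E_i^*)$. By Chevalley's theorem $G/H$ is an orbit in $\PP(V)$ for some $G$-module $V$. Take the closure of the graph of $(\Phi_1,\ldots,\Phi_k)$ in $\PP(V)\times\PP(E_1^*)\times\cdots\times\PP(E_k^*)$, and let $X$ be a resolution of it as in (C). Then $G/H$ is the dense orbit of $X$. The pull-back $\cL_i$ of $\cO(1)$ from $\PP(E_i^*)$ extends $\cE_i$ with its linearization, and $E_i\subset H^0(X,\cL_i)$ is base point free.

Each $E_J\subset H^0(X,\cL_J)$ is then base point free, so Corollary \ref{cor-euler} gives
$$\chi(X,\cL_J^{-1})=S'(E_J)=N'(E_J).$$
For $J=\emptyset$ we have $E_J=\C$ and $\Delta(E_J)=\{0\}$, and this number is $f(0)=1$. Substituting into Lemma \ref{lem-koszul}, with $U=G/H$, proves the theorem.
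\end{proof}

\section{Examples and a complement}\label{sec-examples}

\subsection{Two examples}
The first example shows what happens when the dimension of the polytope drops. The second has a nonintegral vertex.

\begin{Ex}
Let $G=\SL(2,\C)$ and let $G/H$ be the complement of the diagonal in $\PP^1\times\PP^1$. Then $\Lambda=\Z$, $\Lambda'=2\Z$ and $f(\lambda)=\lambda+1$. Let $E$ consist of all forms of bidegree $(a,b)$ with $a\geq b$. By the Clebsch--Gordan rule $\Delta(E)=[a-b,a+b]$, and we may take $\alpha=a+b$. For $b\geq1$ we get
$$S'(E)=\sum_{j=1}^{b-1}(a+b-2j-1)=(a-1)(b-1),$$
the geometric genus of a smooth curve of this bidegree. For $b=0$ the polytope is a point and $S'(E)=1-a$. Then $\chi(X_1)=a$, and indeed $X_1$ consists of $a$ disjoint lines.
\end{Ex}

\begin{Ex}
Consider $\SL(3,\C)$ with the action by left and right multiplication, and let $E$ consist of the forms of degree $m\geq1$ in the matrix entries. The moment polytope is the dominant part of the weight polytope (see \cite[Section 6.2]{KK}). In the basis of fundamental weights, suitably ordered, it is the triangle $a,b\geq0$, $a+2b\leq m$, which has the vertex $(0,m/2)$. Here $f=\frac14(a+1)^2(b+1)^2(a+b+2)^2$, so
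$$\chi(X_1)=1-\frac14\sum_{a,b\geq1,\ a+2b<m}(a-1)^2(b-1)^2(a+b-2)^2.$$
This equals $1$ for $m\leq6$, $0$ for $m=7$ and $-9$ for $m=8$. These values agree with adjunction on the cubic $\{\det=x_0^3\}\subset\PP^9$, whose canonical bundle is $\cO(-7)$.
\end{Ex}

\subsection{The $h^{p,0}$ numbers}
The individual numbers $h^{p,0}(X_k)$ are not determined by Euler characteristics, and for them we use one more general theorem. If $\cL$ is a globally generated line bundle on a smooth projective variety, and its Kodaira map has an image of dimension $\kappa$, then $H^i(\cL^{-1})=0$ for $i<\kappa$ (see \cite[Section 4.3]{Lazarsfeld}).

\begin{Prop}
In the setting of Theorem \ref{th-main},
$$h^{p,0}(X_k)\leq\delta_{p,0}+\sum_{J\neq\emptyset,\ \dim\tD(E_J)-|J|=p}|N'(E_J)|.$$
In particular, if $X_k$ is nonempty and the sum is zero, then $h^{p,0}(X_k)=\delta_{p,0}$.
\end{Prop}
\begin{proof}
Take $X$ as in Section \ref{subsec-genus}. It is dominated by the rational variety $G$, so $H^i(X,\cO_X)=0$ for $i>0$. Fix $J\neq\emptyset$, put $\cL=\cL_J$ and $\kappa=\dim\tD(E_J)$, and let $\Phi$ be the Kodaira map of $E_J$. The growth of $\dim H^0(X,\cL^s)=e_{\tilde P,1}(s)$ shows that $\kappa=\dim\Phi(X)$. Hence $H^i(X,\cL^{-1})=0$ for $i<\kappa$.

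We claim the same for $i>\kappa$. If $\kappa=0$ then $\cL$ is trivial and this is clear. Otherwise let $D$ be the smooth divisor of a generic element of $E_J$. Then $H^i(X,\cL^{-1})$ is a quotient of $H^{i-1}(D,\cO_D)$, so it suffices to show that $D$ has no holomorphic forms of degree $l\geq\kappa$. The map $\Phi$ sends each component of $D$ onto a variety of dimension $\kappa-1$. A component $Y$ of a generic fiber is smooth and has trivial normal bundle of rank $\kappa-1$ in $D$. It is unirational, since the identity component of the stabilizer of the point $\Phi(Y)$ has a dense orbit in it. Now $\Omega^l_D|_Y$ has a filtration whose quotients are sums of bundles $\Omega^j_Y$ with $j\geq1$, and these have no sections. So every holomorphic $l$-form on $D$ vanishes at a generic point, which proves the claim.

By Corollary \ref{cor-euler} the remaining group $H^\kappa(X,\cL^{-1})$ has dimension $|N'(E_J)|$. Finally, the Koszul resolution gives $h^{p,0}(X_k)\leq\sum_J\dim H^{p+|J|}(X,\cL_J^{-1})$, where $J=\emptyset$ contributes $\delta_{p,0}$.
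\end{proof}

The sum is zero exactly when $p$ is not critical in the sense of \cite{KK}. If all the $\tD(E_i)$ have dimension $n$, then so do the $\tD(E_J)$ for $J\neq\emptyset$, and the sum is zero for every $p<n-k$.

\end{document}
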